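\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\spann}{\textup{span}}
\newcommand{\Id}{\textup{Id}}

\title[A short construction of epsilon-hypercyclic operators]{A short construction of epsilon-hypercyclic operators on classical Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tapia-Garc\'ia proved that a separable Banach space with a complemented copy of $c_0$ or $\ell^p$ supports, for each $\varepsilon\in(0,1)$, an $\varepsilon$-hypercyclic operator which is not hypercyclic. We give a short proof of this theorem, of its general form for vector-valued sequence spaces, and of the accompanying $\varepsilon$-Hypercyclicity Criterion. The operator is given by a closed formula on the whole space, and its verification needs no inductive choices.
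\end{abstract}

\maketitle
\noindent \textbf{MSC2020:} Primary: 47A16, 47B37.\\
\noindent \textbf{Key words and phrases:} $\varepsilon$-hypercyclic operator, operator weighted shift, Baire category.

\section{Introduction}

Let $T$ be a bounded operator on a real or complex separable Banach space $X$. One says that $T$ is hypercyclic when some orbit $\{T^nx:n\in\N\}$ is dense in $X$; see \cite{BM} for the general theory. A recurring question is how far the density of an orbit can be weakened without enlarging this class of operators. Badea, Grivaux and M\"uller \cite{BGM} considered approximation with a fixed relative error.

\begin{defn}
Given $\varepsilon>0$, a vector $x\in X$ is $\varepsilon$-hypercyclic for $T$ if to each $y\in X\setminus\{0\}$ there corresponds $n\in\N$ with
\[\|T^nx-y\|\leq\varepsilon\|y\|.\]
When such a vector exists, $T$ is called $\varepsilon$-hypercyclic.
\end{defn}

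For each $\varepsilon\in(0,1)$, operators which are $\varepsilon$-hypercyclic but not hypercyclic were found on $\ell^1$ in \cite{BGM} and on $\ell^2$ by Bayart \cite{B1}. Tapia-Garc\'ia \cite{T} isolated a criterion for $\varepsilon$-hypercyclicity and obtained examples on a large class of spaces. Later, Bayart \cite{B2} gave a shorter construction, in which the infimum of the admissible values of $\varepsilon$ is prescribed. F\'avaro, Pellegrino, Pinto and Ribeiro \cite{FPPR} showed that this infimum can be attained on Hilbert space.

Our purpose is to give simple proofs of the two main results of \cite{T}. We obtain the first one, \cite[Theorem 1.2]{T}, in the following slightly more general form (see Corollary \ref{original}, and compare \cite[Theorem 1.3]{B2}).

\begin{thm}[$\varepsilon$-Hypercyclicity Criterion]\label{criterion}
Let $T$ be an operator on a separable Banach space $X$ and let $\varepsilon>0$. Suppose that there are dense sets $\D_1,\D_2\subset X$ and a sequence $(n_k)_k\subset\N$ such that:
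\begin{enumerate}
\item $T^{n_k}x\to0$ for every $x\in\D_1$;
\item for every $y\in\D_2\setminus\{0\}$ there is a sequence $u_k\to0$ in $X$ with
\[\liminf_{k\to\infty}\|T^{n_k}u_k-y\|\leq\varepsilon\|y\|.\]
\end{enumerate}
Then $T$ is $\delta$-hypercyclic for every $\delta>\varepsilon$.
\end{thm}

The second one is \cite[Theorem 1.3]{T}. We prove it together with its general version \cite[Theorems 4.4 and 4.10]{T}, which is Theorem \ref{general} below.

\begin{thm}\label{main}
Let $X$ be a separable Banach space having a complemented subspace isomorphic to $c_0$ or to $\ell^p$, $1\leq p<\infty$. For every $\varepsilon\in(0,1)$ there is an operator on $X$ which is $\varepsilon$-hypercyclic and not hypercyclic.
\end{thm}

We keep the general scheme that goes back to \cite{BGM,B1} and is used in \cite{T,B2}. The operator is a backward shift with operator weights, the weights come in blocks whose product is the identity, and the $k$-th block couples a fixed vector $e_0$ with a vector that depends on $k$. Two things are done differently.

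The first is the choice of weights. Our $k$-th block consists of $k$ copies of a single operator $A_k$ followed by $k$ copies of its inverse. This operator preserves a functional $\psi_k$ and doubles the vectors of $\ker\psi_k$. The point is that $\ker\psi_k$ is invariant under the weights of \emph{all} the blocks. In \cite{T,B2} the earlier blocks move the corresponding hyperplane, so each coordinate of a target vector needs a correction computed by cases, and the block lengths are then chosen inductively. Here one projection corrects every coordinate.

The second concerns the complement of the given subspace. In \cite{T,B2} it is handled with the Ansari--Bernal existence theorem, the Hypercyclicity Criterion for the resulting operator, and a theorem on direct sums along a common sequence of integers. We simply attach the complement to the shift as one more coordinate.

The only outside result used for Theorem \ref{main} is Baire's theorem. For Theorem \ref{general} we also need, as in \cite{T}, the existence of bounded biorthogonal systems.

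Section 2 fixes the notation and Section 3 proves the criterion. Section 4 contains the construction. Section 5, which is not needed for the main results, gives two variants of it. An elementary fact on equivalent norms is left to Section 6.

\section{Notation and Preliminaries}

Operators are linear and bounded, and $\N=\{0,1,2,\dots\}$. We use the following consequence of the theorem of Ovsepian and Pe\l czy\'nski \cite{OP}. For $c_0$ and $\ell^p$ it is witnessed by the canonical basis, with $b=1$.

\begin{thm}\label{OP}
Let $Z$ be a separable infinite dimensional Banach space. There are unit vectors $(e_k)_{k\geq0}$ with dense linear span in $Z$, and functionals $(e_k^*)_{k\geq0}\subset Z^*$, such that $e_k^*(e_l)=\delta_{k,l}$ and $b:=\sup_k\|e_k^*\|<\infty$.
\end{thm}

Throughout, $Y$ is a Banach space with a normalized $1$-unconditional basis $(f_n)_{n\geq0}$ whose backward shift ($f_0\mapsto0$, $f_{n+1}\mapsto f_n$) is bounded.

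\begin{defn}
For a Banach space $Z$, we write $\bigoplus_YZ$ for the Banach space of the sequences $x=(x_n)_{n\geq0}\subset Z$ such that $\sum_n\|x_n\|f_n$ converges in $Y$, with the norm $\|x\|=\|\sum_n\|x_n\|f_n\|_Y$.
\end{defn}

The assumptions on $(f_n)_n$ immediately give the following properties of $V=\bigoplus_YZ$.
\begin{enumerate}
\item[($\mathcal V_0$)] Finitely supported sequences are dense in $V$, and $\sup_n\|x_n\|\leq\|x\|\leq\sum_n\|x_n\|$.
\item[($\mathcal V_1$)] If $x\in V$ and $\|x_n'\|\leq C\|x_n\|$ for all $n$, then $x'\in V$ and $\|x'\|\leq C\|x\|$.
\item[($\mathcal V_2$)] The shift $(x_0,x_1,\dots)\mapsto(x_1,x_2,\dots)$ is bounded on $V$.
\end{enumerate}
When $Y$ is $c_0$ or $\ell^p$ with its canonical basis, a bijection between $\N^2$ and $\N$ identifies $\bigoplus_YY$ isometrically with $Y$.

\section{The criterion}

We adapt the usual category proof of the Hypercyclicity Criterion (see \cite[Chapter 1]{BM}).

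\begin{proof}[Proof of Theorem \ref{criterion}]
We may assume $X\neq\{0\}$. Fix $\varepsilon<\gamma<\delta$ and a countable set $E\subset\D_2\setminus\{0\}$ which is dense in $X$. For $y\in E$, consider the open set
\[G_y=\{x\in X:\ \|T^nx-y\|<\gamma\|y\|\text{ for some }n\in\N\}.\]
Let $(u_k)_k$ be given by (2) and let $x\in\D_1$. Then $x+u_k\to x$, and by (1) and (2) we have $x+u_k\in G_y$ for infinitely many $k$. So $G_y$ is dense, and Baire's theorem provides $x\in\bigcap_{y\in E}G_y$. Given $v\neq0$, take $y\in E$ so close to $v$ that $\gamma\|y\|+\|y-v\|\leq\delta\|v\|$. Since $x\in G_y$, some $n$ satisfies $\|T^nx-v\|\leq\delta\|v\|$.
\end{proof}

The criterion as stated in \cite{T} is a special case.

\begin{cor}\label{original}
Let $T$ be an operator on a separable Banach space $X$, let $\varepsilon\in(0,1)$ and let $\D_1\subset X$ be dense. Let $(y_k)_k\subset X$ be such that each $y\neq0$ satisfies $\|y_k-y\|\leq\varepsilon\|y\|$ for infinitely many $k$. Suppose that there are integers $n_k$ and maps $S_{n_k}:\{y_l:l\in\N\}\to X$ with
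\[T^{n_k}x\to0\quad(x\in\D_1),\qquad S_{n_k}y_k\to0,\qquad T^{n_k}S_{n_k}y_k-y_k\to0.\]
Then $T$ is $\delta$-hypercyclic for every $\delta>\varepsilon$.
\end{cor}

\begin{proof}
Use Theorem \ref{criterion} with $\D_2=X$ and $u_k=S_{n_k}y_k$.
\end{proof}

\section{Construction of the operator}\label{construction}

We first record the classical spaces covered by Theorem \ref{main}, as listed in \cite{T}.

\begin{cor}
The conclusion of Theorem \ref{main} holds for the separable infinite dimensional $L^p$ spaces ($1\leq p<\infty$) and $C(K)$ spaces, for every separable space containing $c_0$, and for $\ell^p(Z)$ and $c_0(Z)$ with $Z\neq\{0\}$ separable.
\end{cor}

\begin{proof}
Each of these spaces has a complemented copy of $\ell^p$ or of $c_0$. For spaces containing $c_0$, and so for $C(K)$, this is Sobczyk's theorem; see \cite{AK}.
\end{proof}

Theorem \ref{main} is the case $Y=Z=c_0$ or $Y=Z=\ell^p$ of the next statement.

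\begin{thm}\label{general}
Let $Y$ be as in Section 2 and let $Z$ be a separable infinite dimensional Banach space. Let $X$ be a separable Banach space having a complemented subspace isomorphic to $V=\bigoplus_YZ$. For every $\varepsilon\in(0,1)$ there is an operator on $X$ which is $\varepsilon$-hypercyclic and not hypercyclic.
\end{thm}

The conclusion does not change under an equivalent renorming (Proposition \ref{renorm}). So we assume that $X=W\oplus V$ with the maximum norm, where $W$ is separable and may be finite dimensional or zero. Vectors of $X$ are written $x=(w;x_0,x_1,\dots)$. We define the operator in the first part of the proof and check its properties in the second.

\medskip
\textbf{First part.} Take $(e_k,e_k^*)_k$ and $b$ from Theorem \ref{OP}, and put $t=\varepsilon/(2b)$. For $k\geq1$ and $z\in Z$, set
\[\psi_k=e_k^*+te_0^*,\qquad A_kz=2z-\psi_k(z)e_k.\]
Since $\psi_k(e_l)=\delta_{k,l}$ for $k,l\geq1$, we have $A_k^{-1}z=\frac12(z+\psi_k(z)e_k)$, and $\psi_k\circ A_l$ equals $\psi_k$ if $l=k$ and $2\psi_k$ if $l\neq k$. Hence:
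\begin{enumerate}
\item[($\mathcal Q_0$)] The operators $A_k$ and $A_k^{-1}$ are uniformly bounded.
\item[($\mathcal Q_1$)] $\psi_k\circ A_k=\psi_k$, and $A_kz=2z$ for $z\in\ker\psi_k$.
\item[($\mathcal Q_2$)] $A_l(\ker\psi_k)=\ker\psi_k$ for all $k,l\geq1$.
\end{enumerate}
The weights $D_1,D_2,\dots$ are the terms of the sequence
\[A_1,\ A_1^{-1},\quad A_2,\ A_2,\ A_2^{-1},\ A_2^{-1},\quad A_3,\ A_3,\ A_3,\ A_3^{-1},\ A_3^{-1},\ A_3^{-1},\quad\dots\]
The $k$-th block occupies the indices $k^2-k<n\leq k^2+k$. Thus the products $P_0=\Id$ and $P_n=D_1\cdots D_n$ satisfy
\begin{equation}\label{products}
P_n=A_k^{\,k-|n-k^2|}\qquad\text{whenever }|n-k^2|\leq k,
\end{equation}
and every $n\in\N$ lies in one of these ranges.

To reach $W$, choose a sequence $(w_k)_{k\geq1}$ in its unit ball with dense linear span, and define the operator $J:Z\to W$ by $Jz=\sum_{k\geq1}2^{-k}e_k^*(z)w_k$. As $Je_k=2^{-k}w_k$, it maps $\spann(e_k:k\geq1)$ onto a dense subspace of $W$. Our operator is
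\[T(w;x_0,x_1,x_2,\dots)=(Jx_0;\,D_1x_1,\,D_2x_2,\dots).\]

\medskip
\textbf{Second part.} \textit{Step 1: boundedness and iterates.} By ($\mathcal Q_0$), ($\mathcal V_1$) and ($\mathcal V_2$), $T$ is a bounded operator on $X$. Since $D_{j+1}\cdots D_{j+n}=P_j^{-1}P_{n+j}$, for $n\geq1$ we have
\begin{equation}\label{iterates}
T^nx=\Big(JP_{n-1}x_{n-1};\ \big(P_j^{-1}P_{n+j}x_{n+j}\big)_{j\geq0}\Big).
\end{equation}

\medskip
\textit{Step 2: no orbit is dense.} Let $x\in X$, $a\in Z$ and $n\in\N$, and take $k\geq1$ with $|n-k^2|\leq k$. By \eqref{products} and ($\mathcal Q_1$), $\psi_k\circ P_n=\psi_k$. Therefore
\begin{equation}\label{lower}
\|T^nx-(0;a,0,\dots)\|\geq\|P_nx_n-a\|\geq\frac{|\psi_k(x_n-a)|}{\|\psi_k\|}\geq\frac{|\psi_k(a)|}{\|\psi_k\|}-\|x\|.
\end{equation}
For $a=\lambda e_0$ with $\lambda>0$, the right-hand side is at least $\frac{\lambda t}{b(1+t)}-\|x\|$. This bound does not depend on $n$ and is positive for large $\lambda$. So $T$ is not hypercyclic.

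\medskip
\textit{Step 3: $T$ is $\varepsilon$-hypercyclic.} At time $k^2$, targets with entries in $\ker\psi_k$ are reached exactly, starting from small vectors.

\begin{prop}\label{reach}
Let $0\leq m<k$ and $z,h_0,\dots,h_m\in\ker\psi_k$. There is $u\in X$ such that
\[T^{k^2}u=(Jz;h_0,\dots,h_m,0,\dots)\quad\text{and}\quad\|u\|\leq C_m2^{-k}\Big(\|z\|+\sum_{j=0}^m\|h_j\|\Big),\]
where $C_m=2^{m+1}\max_{j\leq m}\|P_j\|$.
\end{prop}

\begin{proof}
Let $u$ have the entry $2^{1-k}z$ at position $k^2-1$, the entry $2^{j-k}P_jh_j$ at position $k^2+j$ for $0\leq j\leq m$, and zeros elsewhere. The norm estimate follows from ($\mathcal V_0$). By ($\mathcal Q_2$), all these entries lie in $\ker\psi_k$. On that subspace, \eqref{products} and ($\mathcal Q_1$) show that $P_{k^2-1}$ is multiplication by $2^{k-1}$ and $P_{k^2+j}$ is multiplication by $2^{k-j}$. Now apply \eqref{iterates}.
\end{proof}

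\begin{proof}[Proof of Theorem \ref{general}]
It remains to check the hypotheses of Theorem \ref{criterion}. We take $n_k=k^2$ and let $\D_1$ be the dense set of finitely supported vectors of $X$. Each of them is annihilated by a power of $T$, which gives (1). Let $\D_2$ be the dense set of the vectors
\[y=(Jz;y_0,\dots,y_m,0,\dots),\qquad m\in\N,\quad z\in\spann(e_i:i\geq1),\quad y_j\in\spann(e_i:i\geq0).\]
Fix such a $y$. For all large $k$ we have $k>m$, $\psi_k(z)=0$ and $\psi_k(y_j)=te_0^*(y_j)$ for $j\leq m$. The vectors $h_j=y_j-\psi_k(y_j)e_k$ then lie in $\ker\psi_k$, and
\[\|h_j-y_j\|=t|e_0^*(y_j)|\leq\frac{\varepsilon}{2}\|y_j\|.\]
In particular they are bounded independently of $k$. So Proposition \ref{reach} provides vectors $u_k\to0$ with
\[T^{k^2}u_k-y=(0;h_0-y_0,\dots,h_m-y_m,0,\dots).\]
By ($\mathcal V_1$), this vector has norm at most $\frac{\varepsilon}{2}\|y\|$. Thus (2) holds with $\varepsilon/2$ in place of $\varepsilon$, and $T$ is $\varepsilon$-hypercyclic.
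\end{proof}

\section{Two remarks on the construction}

The proofs of \eqref{iterates}, \eqref{lower} and Proposition \ref{reach} use nothing about $A_k$ and $\psi_k\neq0$ beyond ($\mathcal Q_0$)--($\mathcal Q_2$). Here we apply them to two other choices, with $W=\{0\}$ and $z=0$.

The first choice gives the main theorem of \cite{B2}, without the assumption made there that $Z$ has a $1$-unconditional basis. The continuity argument below plays the role of \cite[Lemma 2.1]{B2}.

\begin{prop}
Let $Z$ be separable and infinite dimensional and let $\varepsilon\in(0,1)$. There is an operator on $\bigoplus_YZ$ which is $\delta$-hypercyclic for every $\delta>\varepsilon$ and for no $\delta<\varepsilon$.
\end{prop}

\begin{proof}
Choose $e_0\in Z$ and $e_0^*\in Z^*$ of norm one with $e_0^*(e_0)=1$. Apply Theorem \ref{OP} to $\ker e_0^*$, index the resulting system by $k\geq1$, and extend its functionals by $e_k^*(e_0)=0$. The full system is again as in Theorem \ref{OP}, for some $b$. The continuous function $s\mapsto s/\|e_k^*+se_0^*\|$ vanishes at $0$ and tends to $1$ at infinity. So there is $t_k>0$ such that $\psi_k=e_k^*+t_ke_0^*$ satisfies $t_k=\varepsilon\|\psi_k\|$. Since $t_k\leq\varepsilon(b+t_k)$, the sequence $(t_k)_k$ is bounded. Define $A_k$ and $T$ from these $\psi_k$ as before; then ($\mathcal Q_0$)--($\mathcal Q_2$) hold.

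By \eqref{lower}, $\|T^nx-(\lambda e_0,0,\dots)\|\geq\varepsilon\lambda-\|x\|$ for all $x$, $n$ and $\lambda>0$. Taking $\lambda$ large excludes every $\delta<\varepsilon$. For $\delta>\varepsilon$, pick $v_k\in Z$ with $\psi_k(v_k)=1$ and $\|v_k\|\leq(1+1/k)/\|\psi_k\|$, and use $h_j=y_j-\psi_k(y_j)v_k$ in the proof of Theorem \ref{general}. For large $k$ this gives $\|h_j-y_j\|\leq t_k\|y_j\|\|v_k\|\leq(1+1/k)\varepsilon\|y_j\|$, so Theorem \ref{criterion} applies with the constant $\varepsilon$.
\end{proof}

The second choice shows that scalar weights are enough on $\ell^p$. That a direct sum of hypercyclic weighted shifts can fail to be hypercyclic is due to Salas \cite{S}.

\begin{prop}
Let $1\leq p<\infty$ and $N\geq2$. There is an $\ell^p$-sum of $N$ scalar weighted backward shifts on $\ell^p$ which is not hypercyclic but is $\delta$-hypercyclic for every $\delta>N^{-1/p}$.
\end{prop}

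\begin{proof}
Let $Y=\ell^p$, and let $Z$ be the $N$-dimensional $\ell^p$ space with its canonical basis $(g_i,g_i^*)_{i=1}^N$. For $k\equiv i\pmod N$, put $\psi_k=g_i^*$ and $A_kz=2z-g_i^*(z)g_i$. These operators are diagonal and satisfy ($\mathcal Q_0$)--($\mathcal Q_2$), so $T$ is a sum of $N$ scalar weighted shifts. By \eqref{lower} with $a=\lambda(g_1+\dots+g_N)$ and $\lambda>\|x\|$, no orbit is dense.

If $y=(y_0,\dots,y_m,0,\dots)$, some $i$ satisfies $\sum_j|g_i^*(y_j)|^p\leq\|y\|^p/N$. For $k>m$ with $k\equiv i\pmod N$, let $u_k$ be given by Proposition \ref{reach} for $h_j=y_j-g_i^*(y_j)g_i$. For the other $k$, let $u_k=0$. Then $u_k\to0$ and $\liminf_k\|T^{k^2}u_k-y\|\leq N^{-1/p}\|y\|$. Theorem \ref{criterion} applies, with $\D_1=\D_2$ the set of finitely supported vectors.
\end{proof}

\section{An elementary fact}

The following observation, also made in \cite[Section 6]{T}, allowed us to choose the norm in Section \ref{construction}.

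\begin{prop}\label{renorm}
Let $\|\cdot\|$ and $\|\cdot\|'$ be equivalent norms on $X$. If for every $\varepsilon\in(0,1)$ the space $(X,\|\cdot\|')$ has an $\varepsilon$-hypercyclic operator which is not hypercyclic, then so does $(X,\|\cdot\|)$.
\end{prop}

\begin{proof}
Take $c\geq1$ with $c^{-1}\|\cdot\|\leq\|\cdot\|'\leq c\|\cdot\|$. The inequality $\|T^nx-y\|'\leq c^{-2}\varepsilon\|y\|'$ implies $\|T^nx-y\|\leq\varepsilon\|y\|$, while hypercyclicity depends only on the topology.
\end{proof}

\end{document}
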